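\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\rs}{{\restriction}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Meager but non-null subgroups]{Meager but non-null subgroups of the reals, the Cantor group and Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

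\begin{abstract}
We show that the existence of a meager but non-null subgroup depends on the group. It is consistent with $ZFC$ that the Cantor group has such a subgroup while the real line has none, and the reverse is consistent too. The same forcing shows that Friedman's rectangle inclusion property is strictly stronger than the nonexistence of such subgroups, which answers a question of Po\'or. Answering another of his questions, we prove that every non-locally compact abelian Polish group has a meager subgroup that is not Haar null, while for a certain non-abelian group this is independent of $ZFC$. Finally, we solve a problem of Filipczak, Ros\l{}anowski and Shelah by proving in $ZFC$ that the meager ideal has no translation invariant Borel hull.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup of a locally compact group can be small for measure and large for category, or the other way round. Subgroups of the first kind exist in $ZFC$. Talagrand \cite{Tal} found one in $2^\omega$, Ros\l{}anowski and Shelah \cite{RS} in $\RR$, and Po\'or \cite{Poor} in every non-discrete locally compact group.

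The existence of subgroups of the second kind is independent of $ZFC$. Both $\RR$ and $2^\omega$ have meager non-null subgroups under $CH$, and also if $\non(\mathcal N)<\non(\mathcal M)$ (see \cite{FRS,Poor}). Neither has one in the model of \cite{RS}. In the Cohen model the sum of two non-null sets is non-meager \cite{BGJS}, and no locally compact group has a meager non-null subgroup \cite{Poor}. The last result is derived from the following \emph{rectangle inclusion property}, which holds in the Cohen model by a theorem of Friedman (see \cite{Burke}).
\begin{enumerate}
\item[(RI)] If an $F_\sigma$ subset of $2^\omega\times2^\omega$ contains a non-null rectangle, then it contains a measurable non-null rectangle.
\end{enumerate}
To our knowledge, no model was known in which two non-discrete locally compact groups behave differently in this respect. The following problems were also left open.

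\medskip
\noindent\textbf{Problem 1} \cite[end of Section 4]{Poor}. Suppose that all meager subgroups of locally compact Polish groups are null. Does (RI) follow?

\medskip
\noindent\textbf{Problem 2} \cite[Question 4.11]{Poor}. Must a non-locally compact Polish group have a Haar null non-meager subgroup? Must it have a meager subgroup that is not Haar null?

\medskip
\noindent\textbf{Problem 3} \cite[Problem 4.2]{FRS}. Is it consistent that the meager ideal of $\RR$ has a translation invariant Borel hull operation?

\medskip
The analogue of Problem 3 for the null ideal was solved negatively in \cite{RS}. For the meager ideal, a negative answer was known when a meager non-null subgroup exists \cite{FRS}.

In Section \ref{s:lc} we prove our main result, Theorem \ref{t:main}: \emph{each of the groups $\RR$ and $2^\omega$ can have a meager non-null subgroup while the other has none.} The theorem also gives, for every $k\ge2$, a model in which some non-null set has a meager $k$-fold sumset, but no non-null subset of a locally compact Polish group has a meager $(k+1)$-fold product set. Hence the answer to Problem 1 is negative.

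In Section \ref{s:polish} we answer both parts of Problem 2 affirmatively for abelian groups (Theorem \ref{t:abelian}). The second part has no affirmative answer in $ZFC$ in general: for an explicit Polish group with an invariant metric it is independent of $ZFC$ (Theorem \ref{t:indep}). In Section \ref{s:hull} we answer Problem 3 negatively, for all non-discrete Polish groups that are locally compact or abelian (Theorem \ref{t:hull}).

\section{Preliminaries and notations}

In a locally compact group, $\mu$ is a left Haar measure and \emph{non-null} means of positive outer measure. We write $S^\ell$ for the set of products of $\ell$ elements of $S$. Taking images and preimages shows that $\RR$ has a meager non-null subgroup if and only if $\TT=\RR/\mathbb Z$ has one.

A subset of a Polish group $G$ is \emph{Haar null} \cite{Chr} if it lies in a Borel set $B$ for which there is a Borel probability measure $\nu$, a \emph{witness}, with $\nu(gBh)=0$ for all $g,h\in G$. By restricting and translating $\nu$, we can make its support a compact subset of any given neighborhood of the identity. A metric is \emph{invariant} if it is invariant on both sides. A compatible invariant metric on a Polish group is complete.

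In forcing, stronger conditions are smaller. Borel sets and Polish groups are identified with their codes; see \cite{BJ} for background. We use the following known results.
\begin{enumerate}[(F1)]
\item If all meager subgroups of non-discrete locally compact Polish groups are null, then the same holds in all non-discrete locally compact groups \cite[Theorem 4.7]{Poor}.
\item If $J_\xi\subseteq\omega_2$ is countable for each $\xi<\omega_2$, then there is a set of $\omega_2$ indices such that $\xi\notin J_\eta$ for any two distinct members $\xi,\eta$ of it \cite{Haj}.
\item For each $c>0$ there is an $L$ with the following property. If a finite subset $D$ of an abelian group has at least $c|D|^3$ solutions of $d_1+d_2=d_3+d_4$, then some $D'\subseteq D$ satisfies $|D'|\ge|D|/L$ and $|D'+D'+D'|\le L|D'|$. This is the Balog--Szemer\'edi--Gowers theorem followed by Pl\"unnecke's inequality; see \cite{TV}.
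\end{enumerate}

\section{Meager but non-null subgroups of locally compact groups}\label{s:lc}

We will add a non-null set of $\omega_2$ reals whose coordinates eventually avoid certain linear equations. The main task, carried out in Proposition \ref{p:key}, is to show that this does not produce meager product sets elsewhere. Each of our reals depends on only countably many earlier ones, in the spirit of the iterations with partial memory in \cite{Sh}. Choosing independent names for points outside generic null sets is an idea from the earlier consistency proofs; see \cite{Burke,BGJS,RS}.

We begin with the lemma that distinguishes $\TT$ from $2^\omega$. The use of (F3) and dilates to exclude approximate homomorphisms follows Sanders \cite{San}.

\begin{lemma}\label{l:fourier}
For all $C\ge1$ and $\delta>0$ there is a $\theta>0$ such that the following holds. Let $G=\TT$ and let $H$ be a finite abelian group of exponent $2$, or let $G=2^\omega$ and let $H$ be a finite abelian group of odd order. Let $g_1,g_2,g_3:G\times H\to[0,\infty)$ be Borel functions with
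\[
\sup_y\sum_{v}g_i(y,v)\le C,\qquad \sum_v\int g_i(y,v)\,dy\le1,\qquad \max_v\int g_3(y,v)\,dy\le\theta .
\]
Then $g_1*g_2*g_3\le\delta$. Here $G$ carries the Haar probability measure and $H$ the counting measure.
\end{lemma}

\begin{proof}
For $\psi\in\widehat G$ and $\chi\in\widehat H$ let $\hat g_i(\psi,\chi)=\sum_v\int g_i(y,v)\overline{\psi(y)\chi(v)}\,dy$. For fixed $\chi$, Parseval's identity gives $\sum_\psi|\hat g_i(\psi,\chi)|^2\le C$. Choose $\psi_\chi$ maximizing $|\hat g_3(\psi,\chi)|$. By Fourier inversion and the Cauchy--Schwarz inequality,
\[
g_1*g_2*g_3\le \frac C{|H|}\sum_\chi|\hat g_3(\psi_\chi,\chi)| .
\]
Suppose that the right side exceeds $\delta$, and put $\eta=\delta/(2C)$. Since $|\hat g_3|\le1$, the set $D$ of pairs $(\psi_\chi,\chi)$ with $|\hat g_3(\psi_\chi,\chi)|\ge\eta$ has at least $\eta|H|$ elements. For suitable $c_\chi$ of modulus one, the function
\[
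\Psi(y,v)=|H|^{-1}\sum_{(\psi,\chi)\in D}c_\chi\overline{\psi(y)\chi(v)}
\]
satisfies $\sum_v\int g_3\Psi\ge\eta^2$. If $E$ is the number of solutions of $d_1+d_2=d_3+d_4$ in $D$, then H\"older's inequality gives
\[
\eta^8\le\sum_v\int g_3|\Psi|^4\le C\sum_v\int|\Psi|^4\le C|H|^{-3}E\le C|D|^{-3}E .
\]
Take $L$ and $D'$ from (F3), with $c=\eta^8/C$.

Let $r$ be the number of different first coordinates in $D'$. We check that there are at least $r|D'|$ elements $d+2d'$ with $d=(\psi,\chi)$ and $d'=(\psi',\chi')$ in $D'$. If $G=\TT$, then $d+2d'=(\psi+2\psi',\chi)$, which determines $d$ and $\psi'$. If $G=2^\omega$, then $d+2d'=(\psi,\chi+2\chi')$. This determines $d$ and $d'$ once $d$ is restricted to $r$ elements with different first coordinates.

Thus $r\le L$, and a single $\psi$ satisfies $|\hat g_3(\psi,\chi)|\ge\eta$ for at least $\eta|H|/L^2$ characters $\chi$. By Parseval's identity on $H$,
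\[
\eta^3/L^2\le|H|^{-1}\sum_\chi|\hat g_3(\psi,\chi)|^2\le\sum_v\Big(\int g_3(y,v)\,dy\Big)^2\le\theta .
\]
So any $\theta<\eta^3/L^2$ works.
\end{proof}

As (F3) concerns finite sets, the same $\theta$ works in all forcing extensions.

Assume $CH$ in the ground model $\mathbf V$. We use finite fields $\FF_n$ of order $b(n)$, variables $X_\alpha$ ($\alpha<\omega_2$), a number $\ell$ and a class of \emph{admissible} polynomials. Fix one of the following cases.
\begin{enumerate}[(a)]
\item $\ell=k+1$ for some $k\ge2$, and $b(n)$ is a power of $2$. The admissible polynomials are the nonempty sums of at most $k$ distinct variables.
\item $\ell=3$, and $b(n)$ is a power of $2$. All nonempty finite sums of distinct variables are admissible.
\item $\ell=3$, and $b(n)$ is an odd prime. All non-constant affine polynomials with integer coefficients are admissible.
\end{enumerate}
Write $B(n)=\prod_{i<n}b(i)$, and choose the parameters recursively. First take $0<\theta_n\le2^{-n}B(n)^{-n}$ such that $\theta=2\theta_n$ works in Lemma \ref{l:fourier} for $C=B(n)^n$ and $\delta=2^{-n}$. Then take integers
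\[
w(n)\ge B(n)^n\theta_n^{-\ell},\qquad a(n)=2w(n)+1,\qquad b(n)\ge2^{n+2}a(n).
\]
Let $X=\prod_n\FF_n$, with its Haar probability measure. A nonempty tree of initial segments of elements of $X$ is \emph{bushy} if every node of length $n$ has at least $a(n)$ immediate successors.

A \emph{constraint} of \emph{level} $n$ is a pair $(n,f)$, where $f$ is a non-constant affine polynomial over $\FF_n$ in finitely many variables. It will demand that $f$ does not vanish when each $X_\alpha$ is replaced by $x_\alpha(n)$, where $x_\alpha\in X$ is generic. We identify $X_\alpha$ with $\alpha$. A \emph{tail} is a set $\{(n,f):n\ge m\}$, where $f$ is admissible and none of its variables gets the coefficient zero in any $\FF_n$ with $n\ge m$.

By recursion on $\alpha<\omega_2$ we will choose countable sets $J_\alpha\subseteq\alpha$ and names $\dot T_\alpha$. Call $J\subseteq\omega_2$ \emph{closed} if $J_\alpha\subseteq J$ for all $\alpha\in J$. Each $J_\alpha$ will be closed, and $\dot T_\alpha$ will be a $\PP_{J_\alpha}$-name for a bushy tree, where $\PP_J$ is defined as follows.

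\begin{definition}
Let $J$ be closed. A condition $p\in\PP_J$ consists of
\begin{itemize}
\item a finite set $u^p\subseteq J$, and for each $\alpha\in u^p$ a \emph{stem} $s^p_\alpha$, which is a finite initial segment of an element of $X$;
\item a finite partial function $c^p$ from $u^p\times\omega$ to $\omega$;
\item a set $R^p$ of constraints with variables in $u^p$, which is the union of a finite set and finitely many tails.
\end{itemize}
We say that $\alpha$ is \emph{defined} at level $n$ if $n<|s_\alpha^p|$. Let $\deg^p(\alpha,n)$ be the number of constraints of level $n$ in $R^p$ that contain $\alpha$. Let $p\rs J'$ be obtained by deleting everything that mentions an ordinal outside $J'$. We require:
\begin{enumerate}[(P1)]
\item the stems satisfy each constraint $(n,f)\in R^p$ whose variables are all defined at level $n$;
\item $\deg^p(\alpha,n)<a(n)$ for $\alpha\in u^p$ and $n\ge|s^p_\alpha|$;
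\item for $\alpha\in u^p$, $p\rs J_\alpha$ belongs to $\PP_{J_\alpha}$ and forces $s^p_\alpha\in\dot T_\alpha$.
\end{enumerate}
We let $q\le p$ if $q$ extends every component of $p$. Put $\PP=\PP_{\omega_2}$.
\end{definition}

Restrictions of conditions to closed sets are conditions. By induction on $\alpha$ we also get the following test for (P3).
\begin{enumerate}
\item[$(*)$] Suppose that $t$ satisfies (P1) and (P2), and that for each $\alpha\in u^t$ it extends a condition having the same stem at $\alpha$. Then $t$ is a condition.
\end{enumerate}

Let $\|p\|$ be the largest number of constraints of $p$ on a single level. Call $p$ \emph{$h$-good} if
\[
|s^p_\alpha|\ge h\quad\text{and}\quad 2(\deg^p(\alpha,n)+h)<a(n)\qquad(\alpha\in u^p,\ n\ge|s^p_\alpha|).
\]
For closed $J$ we define the \emph{reduction} $p^J$. Consider the constraints of $p$ that have variables both inside and outside $J$, and whose outside variables are all defined at the relevant level. Substitute the values of the outside variables, and add the resulting finitely many constraints to $p\rs J$. No degree is larger than in $p$, so $p^J\in\PP_J$ by $(*)$. Unions of conditions are taken componentwise.

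\begin{lemma}\label{l:basic}
Let $J\subseteq I$ be closed.
\begin{enumerate}[(i)]
\item If $p\in\PP_I$, and $q\in\PP_J$ is a $\|p\|$-good extension of $p^J$, then $p\cup q\in\PP_I$.
\item For each $h$, the $h$-good conditions are dense in $\PP_J$.
\item $\PP_J$ is a complete suborder of $\PP_I$, and $\PP_I$ is ccc.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider a constraint of $p$ with variables on both sides of $J$, all defined in $p\cup q$. Its substitution instance belongs to $q$, so it is satisfied. This gives (P1). Degrees outside $J$ are those of $p$, and degrees in $J$ exceed those of $q$ by at most $\|p\|$. Now apply $(*)$.

(ii) We extend a given $p$ by induction on $\alpha=\max u^p$, for all $J$ and $h$ simultaneously. Let $r\le p^{J_\alpha}$ in $\PP_{J_\alpha}$ decide the set of immediate successors of $s^p_\alpha$ in $\dot T_\alpha$. By induction we may assume that $r$ is $\|p\|$-good, so $p\cup r$ is a condition. At level $n=|s_\alpha^p|$, each constraint containing $\alpha$ excludes at most one value. By (P2) we can therefore lengthen the stem at $\alpha$ by one.

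This step adds no constraint containing $\alpha$. Repeating it, we reach a condition $p'$ that satisfies the inequalities of $h$-goodness at $\alpha$. By induction, $(p')^{J\cap\alpha}$ has a $(\|p'\|+h)$-good extension in $\PP_{J\cap\alpha}$. Its union with $p'$ is $h$-good.

(iii) Restriction shows that incompatibility is preserved. By (i) and (ii), every extension of $p^J$ in $\PP_J$ is compatible with $p$. This proves completeness. Among uncountably many $0$-good conditions, the $\Delta$-system lemma gives two whose stems and functions $c$ agree on their common coordinates. Their union is a condition.
\end{proof}

Every countable set lies in a countable closed set. Hence every $\PP$-name for a real is equivalent to a $\PP_J$-name for a countable closed $J$. Such a $\PP_J$ is countable. By $CH$ and the usual bookkeeping, we can choose the $J_\alpha$ and $\dot T_\alpha$ so that every bushy tree of the extension is some $T_\alpha$. The generic filter gives a branch $x_\alpha$ of $T_\alpha$ and a function $c_\alpha\in\omega^\omega$ for each $\alpha<\omega_2$.

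\begin{lemma}\label{l:generic}
In the extension, $A=\{x_\alpha:\alpha<\omega_2\}$ is non-null in $X$. For each admissible $f$ we have $f((x_\alpha(n))_\alpha)\ne0$ for all but finitely many $n$.
\end{lemma}

\begin{proof}
To any condition we can add the variables of $f$, and then a sufficiently late tail for $f$. This proves the second assertion.

Given a null set, take a closed set $Y$ of measure at least $1/2$ that is disjoint from it. Let $T$ consist of those $s$ for which $Y$ has relative measure at least $2^{-n-1}$ in the cylinder of $s\rs n$, for every $n\le|s|$. If $s\in T$ has length $n$, then a proportion at least $2^{-n-2}$ of its immediate successors lies in $T$. So $T$ is bushy. Its branches lie in $Y$, and one of them belongs to $A$.
\end{proof}

\begin{proposition}\label{p:key}
The following holds in the extension. Let $G$ be any locally compact Polish group in case (a), let $G=\TT$ in case (b), and let $G=2^\omega$ in case (c). If $S\subseteq G$ is non-null, then $S^\ell$ is non-meager.
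\end{proposition}

\begin{proof}
Suppose that $p_0$ forces that $S$ is a non-null subset of a compact set $K$, and that $S^\ell$ is covered by closed nowhere dense sets $F_n$ ($n\in\omega$). Fix a countable base of $G$. For each $j$, let $(U_{j,e})_{e\in\omega}$ list the finite unions of basic open sets that have measure at most $2^{-j}$. Choose a countable closed set $J_*$ supporting $p_0$ and names for the codes of $G,\mu,K,(F_n)$ and $(U_{j,e})$.

\smallskip\emph{Step 1. Independent names.}
For each $\xi<\omega_2$, the points lying in $U_{j,c_\xi(j)}$ for infinitely many $j$ form a null set. Choose a name for a point of $S$ outside it, supported by a countable closed set containing $J_*\cup\{\xi\}$. By $CH$, the $\Delta$-system lemma applies to these countable sets. We obtain closed sets $I_1,\dots,I_\ell$ with all pairwise intersections equal to a closed set $J\supseteq J_*$, ordinals $\xi_i\in I_i\setminus J$, and corresponding $\PP_{I_i}$-names $z_i$.

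Let $I=\bigcup_iI_i$. There are a $0$-good $p\le p_0$ in $\PP_I$ with all $\xi_i\in u^p$, a number $j_0$, and a member $F$ of the sequence $(F_n)$ such that $p$ forces
\begin{equation}\label{e:forced}
z_1\cdots z_\ell\in F\qquad\text{and}\qquad z_i\in K\setminus U_{j,c_{\xi_i}(j)}\quad(i\le\ell,\ j\ge j_0).
\end{equation}
Every extension of $p^{I_i}$ in $\PP_{I_i}$ is compatible with $p$. So $p^{I_i}$ already forces the assertion about $z_i$.

Let $\cG\subseteq\PP_J$ be generic with $p^J\in\cG$. From now on we work in $\mathbf V[\cG]$, where $x_\beta$ is known for $\beta\in J$. Put
\[
Q_i=\{q\in\PP_{I_i}:q^J\in\cG\}.
\]
Since $(p^{I_i})^J=p^J$, we have $p^{I_i}\in Q_i$. By Lemma \ref{l:basic}, $Q_i$ is contained in the quotient $\PP_{I_i}/\cG$, which consists of the conditions compatible with every member of $\cG$.

If $\mathcal D\in\mathbf V$ is dense in $\PP_{I_i}$, then $\mathcal D\cap Q_i$ is dense in this quotient. Indeed, for any $q$, the set of conditions in $\PP_J$ that are incompatible with $q$, or equal to $(q')^J$ for some $q'\le q$ in $\mathcal D$, is dense. Forcing statements below refer to the quotients.

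Consider a tuple $(q_1,\dots,q_\ell)$ with $q_i\in Q_i$ and $q_i\le p^{I_i}$. At level $n$, give each $\beta\in J$ the value $x_\beta(n)$, and each $\alpha\in I_i\setminus J$ the value $s^{q_i}_\alpha(n)$ if this exists. The tuple \emph{violates} a constraint $(n,f)$ if all variables of $f$ receive values and $f$ vanishes. A constraint of $q_i$ is never violated, by (P1) and because $q_i^J\in\cG$. Thus a violated constraint of $p$ is \emph{crossing}: it has variables in at least two of the sets $I_i\setminus J$.

\begin{claim}\label{c:amalg}
Suppose that the $q_i$ are $\|p\|$-good and that the tuple violates no constraint of $p$. If $q_i$ forces $z_i\in D_i$, where the $D_i$ are compact, then $D_1\cdots D_\ell$ meets $F$.
\end{claim}

\begin{proof}
Take a $(\|p\|+\sum_i\|q_i\|)$-good $r\in\cG$ extending all the $q_i^J$, and let $t=p\cup q_1\cup\dots\cup q_\ell\cup r$. As nothing is violated, (P1) holds. The goodness of $r$ gives (P2) on $J$, and that of $q_i$ gives it on $I_i\setminus J$. By $(*)$, $t$ is a condition. The same argument applies to every stronger, equally good $r\in\cG$, so $t\in\PP_I/\cG$. Now $t$ forces $z_1\cdots z_\ell\in F\cap D_1\cdots D_\ell$, and the claim follows by absoluteness.
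\end{proof}

\emph{Step 2. The low levels.}
Let $h\ge1$ bound $|u^p|$, $\|p\|$ and the number of tails of $p$. Let $\cF$ be the set of polynomials of the crossing tails. For $f\in\cF$, let $f_i$ be the sum of those terms of $f$ whose variables lie in $I_i\setminus J$.

Fix $j\ge j_0$ such that no $c^p(\xi_i,j)$ is defined. Fix $\kappa\ge1$ such that $\mu(Ey^{-1})\le\kappa\mu(E)$ whenever $E$ is Borel and $y$ is a product of at most $\ell$ elements of $K$. Put
\[
N=B(m)^h,\qquad C=2^{j+1}N,\qquad \gamma=h(4\kappa+1)2^{1-m},
\]
where $m$ is chosen so large that
\begin{equation}\label{e:m}
2C\le B(m)^m,\qquad hN\le B(m)^m,\qquad \gamma\mu(K^\ell)<1 .
\end{equation}
We also require that the stems of $p$ have length at most $m$, that its tails start by level $m$, and that all its constraints of level at least $m$ belong to tails. Note that $w(n)\ge hN\theta_n^{-\ell}$ for $n\ge m$.

A \emph{pattern} for $i$ assigns a stem of length $m$ to each $\alpha\in u^p\cap(I_i\setminus J)$. There are at most $N$ patterns for $i$. A \emph{test} for $i$ is a pair $(U,W)$ such that
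\begin{itemize}
\item $U$ is a finite union of basic open sets and $\mu(U)\le2^{-j}/N$;
\item $W$ is a finite set of constraints $(n,f_i-v)$ with $n\ge m$, $f\in\cF$, $f_i\ne0$ and $v\in\FF_n$, containing at most $w(n)/N$ constraints of level $n$.
\end{itemize}
A condition $q\in Q_i$ \emph{passes} the test if $W\subseteq R^q$ and $q$ forces $z_i\notin U$.

\begin{claim}\label{c:pattern}
There are patterns $\sigma^1,\dots,\sigma^\ell$ which, together with the $x_\beta$ ($\beta\in J$), satisfy all constraints of $p$ below level $m$, and have the following property. Every test for $i$ is passed by some $q\le p^{I_i}$ in $Q_i$ whose stems extend $\sigma^i$.
\end{claim}

\begin{proof}
We choose the $\sigma^i$ in order, each extending the corresponding stems of $p$. At stage $i$, consider those constraints $(n,f)$ of $p$ with $n<m$ for which $i$ is the largest index such that $f$ has a variable in $I_i\setminus J$ undefined at level $n$ in $p$. Substitute values for all variables outside $I_i\setminus J$. Use $x_\beta$ on $J$, the patterns already chosen for smaller indices, and the stems of $p$ for larger indices. Add the resulting constraints to $p^{I_i}$, and call the result $p_i$.

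Each new constraint has an undefined variable, and the degrees are at most twice those of $p$. Since $p$ is $0$-good, $p_i$ is a condition. Its reduction to $J$ is still $p^J$, so $p_i\in Q_i$.

Suppose that for every pattern $\sigma$ there is a test $(U_\sigma,W_\sigma)$ passed by no extension of $p_i$ in $Q_i$ whose stems extend $\sigma$. Then $\bigcup_\sigma U_\sigma=U_{j,e}$ for some $e$. Extend $p_i$ by setting $c(\xi_i,j)=e$ and adding all the $W_\sigma$. At levels $n\ge m$ the degrees are at most $h+w(n)<a(n)$, so this is a condition. It lies in $Q_i$, and by \eqref{e:forced} it passes all the tests $(U_\sigma,W_\sigma)$. An $m$-good extension of it in $Q_i$ extends some pattern, a contradiction.

So some pattern $\sigma^i$ has the required property, even with $q\le p_i$. In particular, it satisfies the constraints added at stage $i$. If a constraint of $p$ below level $m$ is considered at no stage, then its variables outside $J$ are all defined in $p$. Such a constraint holds by (P1) and because $p^J\in\cG$.
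\end{proof}

\emph{Step 3. Sampling conditions.}
Let $\eta>0$. Write $K$ as a finite union of compact \emph{cells} of diameter less than $\eta$ with null pairwise intersections. Take $M$ so large that $CM\mu(D)\ge1$ for every non-null cell $D$.

We choose conditions $q_i^t\le p^{I_i}$ in $Q_i$ and cells $D_i^t$, for $i\le\ell$ and $t\le M$, one at a time in any order. Each $q_i^t$ will be $h$-good, extend $\sigma^i$, and force $z_i\in D_i^t$. To choose it, we form a test $(U,W)$ from the earlier choices.

Call a cell $D$ \emph{full} if it has already been chosen at least $CM\mu(D)$ times for the index $i$. The union of the full cells is compact and has measure at most $1/C$. Cover it by a finite union $U$ of basic open sets with $\mu(U)\le2/C=2^{-j}/N$.

For $n\ge m$ and $f\in\cF$ with $f_i\ne0$, we put $(n,f_i-v)$ into $W$ for the following values $v$.
\begin{itemize}
\item If $M\theta_n>1$, take the values that $f_i$ has at level $n$ on at least $M\theta_n$ earlier conditions of index $i$. There are at most $\theta_n^{-1}$ of them.
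\item If $M\theta_n\le1$, take the values of $f_i$ that would violate $(n,f)$ in combination with earlier conditions, one for each $i'\ne i$ with $f_{i'}\ne0$. There are at most $M^{\ell-1}\le\theta_n^{-\ell}$ of them.
\end{itemize}
The set $W$ is finite, because the earlier stems are finite and each $f\in\cF$ is crossing. It has at most $h\theta_n^{-\ell}\le w(n)/N$ members of level $n$. By Claim \ref{c:pattern}, some condition extending $\sigma^i$ passes this test. Extend it to an $h$-good $q_i^t\in Q_i$ that forces $z_i$ into a particular cell $D_i^t$. This cell cannot be full.

Now take independent, uniformly distributed $t_1,\dots,t_\ell\in\{1,\dots,M\}$. Given these, choose the points $Y_i\in D_i^{t_i}$ independently and uniformly with respect to $\mu$. Put $Y=Y_1\cdots Y_\ell$. The construction has the following consequences.
\begin{enumerate}[(1)]
\item The density of $Y_i$ is at most $2C$. Indeed, no null cell is chosen, and any other cell $D$ is chosen at most $CM\mu(D)+1\le2CM\mu(D)$ times for $i$.
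\item The tuple $(q_i^{t_i})_i$ violates no constraint of $p$ at a level $n<m$, or at a level $n\ge m$ with $M\theta_n\le1$. In the second case, the condition chosen last among those involved prevents it.
\item If $n\ge m$, $M\theta_n>1$, $f\in\cF$ and $f_i\ne0$, then $f_i$ takes any given value at level $n$ on $q_i^{t_i}$ with probability at most $\theta_n+1/M\le2\theta_n$.
\end{enumerate}

Let $\mathcal B$ be the event that the tuple violates a constraint of $p$. We show that for Borel $E\subseteq G$,
\begin{equation}\label{e:bad}
\Pr(\mathcal B\text{ and }Y\in E)\le\gamma\mu(E).
\end{equation}
By (2), it suffices to consider the constraints $(n,f)$ with $f\in\cF$, $n\ge m$ and $M\theta_n>1$.

Suppose first that $f_i=0$ for some $i$. This always happens in case (a), where $f$ has fewer than $\ell$ variables. The violation of $(n,f)$ is then independent of $(t_i,Y_i)$, and it has probability at most $2\theta_n$ by (3). Given all the other pairs $(t_{i'},Y_{i'})$, the density of $Y$ is at most $2C\kappa$. The contribution of $(n,f)$ to \eqref{e:bad} is therefore at most $4\kappa C\theta_n\mu(E)\le4\kappa2^{-n}\mu(E)$.

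Otherwise we are in case (b) or (c), and $f_1,f_2,f_3$ are all nonzero. Let $v_i$ be the value of $f_i$ at level $n$ on $q_i^{t_i}$, when it is defined. Let $g_i$ be the density on $G\times\FF_n$ of $(Y_i,v_i)$, restricted to the event that $v_i$ is defined. A violation means that $v_1+v_2+v_3$ equals a certain constant $v$. By (1), (3), \eqref{e:m} and Lemma \ref{l:fourier}, the contribution is
\[
\int_E(g_1*g_2*g_3)(y,v)\,dy\le2^{-n}\mu(E).
\]
Summing over $n\ge m$ and $f\in\cF$ proves \eqref{e:bad}.

\smallskip\emph{Step 4. The contradiction.}
The constants $C$ and $\gamma$ do not depend on $\eta$. Let $\eta\to0$ along a sequence for which the laws of the $Y_i$ converge weakly. The limits are supported on $K$ and have densities at most $2C$. The law of $Y$ converges to their convolution, which has a continuous density $\varphi$ vanishing outside $K^\ell$.

Let $\psi\ge0$ be continuous with compact support disjoint from $F$. Outside $\mathcal B$, the set $D_1^{t_1}\cdots D_\ell^{t_\ell}$ contains $Y$ and meets $F$, by Claim \ref{c:amalg}. Multiplication is uniformly continuous on compact sets, so for small $\eta$ we have $\psi(Y)=0$ outside $\mathcal B$. Hence \eqref{e:bad} gives $\int\psi\varphi\,d\mu\le\gamma\int\psi\,d\mu$.

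It follows that $\varphi\le\gamma$ on $G\setminus F$. This set is dense, so $\varphi\le\gamma$ everywhere. Then $1=\int\varphi\,d\mu\le\gamma\mu(K^\ell)$, contrary to \eqref{e:m}.
\end{proof}

\begin{theorem}\label{t:main}
Each of the following is consistent with $ZFC$, where $k\ge2$ is any given integer.
\begin{enumerate}[(a)]
\item There is a non-null $A\subseteq2^\omega$ whose $k$-fold sumset is meager, but $S^{k+1}$ is non-meager for every non-null subset $S$ of every locally compact Polish group.
\item $2^\omega$ has a meager non-null subgroup, but every meager subgroup of $\RR$ is null.
\item $\RR$ has a meager non-null subgroup, but every meager subgroup of $2^\omega$ is null.
\end{enumerate}
\end{theorem}

\begin{proof}
Force with $\PP$ in the corresponding case. The second half of each statement follows from Proposition \ref{p:key}. For the first halves we use Lemma \ref{l:generic}.

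In cases (a) and (b), the group $X$ is isomorphic to $2^\omega$. The meager set
\[
\{0\}\cup\{x\in X:x(n)\ne0\text{ for all but finitely many }n\}
\]
contains the $k$-fold sumset of $A$ in case (a), and the group generated by $A$ in case (b).

In case (c), identify $\FF_n$ with $\{0,\dots,b(n)-1\}$. The map $\pi:X\to\TT$, $\pi(x)=\sum_nx(n)/B(n+1)$, preserves measure, so $\pi[A]$ is non-null. Let $z=\sum_\alpha\lambda_\alpha\pi(x_\alpha)$ be a finite integer combination with $\Lambda=\sum_\alpha|\lambda_\alpha|>0$. Then
\[
B(n)z\equiv\frac{\sum_\alpha\lambda_\alpha x_\alpha(n)+\rho_n}{b(n)}\pmod1,\qquad\text{where }|\rho_n|\le\Lambda .
\]
The polynomials $\sum_\alpha\lambda_\alpha X_\alpha-v$ with $|v|\le\Lambda$ are admissible. Hence $\dist(B(n)z,0)\ge1/b(n)$ for all large $n$. For each $m$, the points satisfying this for all $n\ge m$ form a closed set. It misses the dense set of points annihilated by some $B(n)$, so it is nowhere dense. Thus $\pi[A]$ generates a meager subgroup of $\TT$, and we take its preimage in $\RR$.
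\end{proof}

\begin{corollary}
It is consistent with $ZFC$ that no locally compact group has a meager non-null subgroup, while (RI) fails.
\end{corollary}

\begin{proof}
Use (a) with $k=2$. The first assertion follows from (F1). Let $F\supseteq A+A$ be a meager $F_\sigma$ set. Then $\{(x,y):x+y\in F\}$ is $F_\sigma$ and contains $A\times A$. By the Steinhaus theorem it contains no measurable non-null rectangle.
\end{proof}

\section{Subgroups of non-locally compact Polish groups}\label{s:polish}

For groups with an invariant metric, the first part of Problem 2 needs only an adaptation of the ultrafilter construction of \cite{Tal,RS}.

\begin{proposition}\label{p:null}
Every non-discrete Polish group $G$ with a compatible invariant metric $d$ has a Haar null non-meager subgroup.
\end{proposition}

\begin{proof}
Let $Q_1\subseteq Q_2\subseteq\cdots$ be finite symmetric sets that contain the identity and have dense union. Let $\nu$ be a non-atomic Borel probability measure with compact support. Choose $\rho_n\searrow0$ such that every ball of radius $n\rho_n$ has $\nu$-measure at most $2^{-n}/|Q_n^n|$. For a non-principal ultrafilter $\mathcal U$, put
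\[
S=\{x:\exists k\ \{n:\dist(x,Q_n^k)<k\rho_n\}\in\mathcal U\}.
\]
By invariance, $S$ is a subgroup. It lies in the Borel set of those $x$ with $\dist(x,Q_n^n)<n\rho_n$ for infinitely many $n$. By the Borel--Cantelli lemma, $\nu$ is a witness for this set.

Let $O_0\supseteq O_1\supseteq\cdots$ be dense open sets, and put $B_{-2}=B_{-1}=G$. We choose increasing $n_j$, points $q_j\in Q_{n_j}$, and open balls $B_j$ centered at $q_j$, of radius less than $\rho_{n_{j+1}}$, with $\overline{B_j}\subseteq O_j\cap B_{j-2}$. This is possible if $q_{j+1}\in O_{j+1}\cap B_{j-1}$ and $n_{j+1}$ are chosen before $B_j$.

For $i=0,1$, let $x^i$ be the common point of the balls $B_j$ with $j\equiv i\pmod2$. Both points lie in $\bigcap_jO_j$. Moreover, $\dist(x^i,Q_n)<\rho_n$ whenever $n_j\le n<n_{j+1}$ and $j\equiv i$. So one of them belongs to $S$.
\end{proof}

We turn to meager subgroups. Until Theorem \ref{t:abelian}, let $G$ be a non-locally compact abelian Polish group with an invariant metric, and let $B(\varepsilon)$ be the closed ball of radius $\varepsilon$ about $0$. The method is to code compact sets into their translates and to diagonalize against all Borel hulls, as in \cite{Sol,EV}. We need in addition to control the group that the chosen points generate.

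Call an integer $m$ \emph{small} if $\{mx:x\in B(\varepsilon)\}$ is totally bounded for some $\varepsilon>0$. The small integers form a subgroup $m_0\mathbb Z$, which does not contain $1$. Fix $r>0$ such that $\{m_0x:x\in B(r)\}$ has compact closure $Z_0$. Countably many translates of $Z_0$ cover $m_0G$, so $m_0G$ is meager.

\begin{lemma}\label{l:escape}
For every $\varepsilon>0$ and $n\ge1$ there is an $\eta>0$ such that, for each compact $Z\subseteq G$, some $y\in B(\varepsilon)$ satisfies $\dist(my,Z)\ge\eta$ for all non-small $m$ with $|m|\le n$.
\end{lemma}

\begin{proof}
Let $M$ be the set of these $m$. There are $\eta>0$ and, for each $m\in M$, points $y_i^m\in B(\varepsilon/|M|)$ ($i\in\omega$) such that the points $my^m_i$ have mutual distances at least $4\eta$. Cover $Z$ by $L$ open balls of radius $\eta$. Put $y=\sum_{m\in M}y^m_{i_m}$, where the $i_m$ are independent and uniform in $\{1,\dots,N\}$. Given the other indices, at most $L$ values of $i_m$ give $\dist(my,Z)<\eta$. So a suitable $y$ exists when $N>L|M|$.
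\end{proof}

\begin{proposition}\label{p:transl}
Let $K_t\subseteq B(r/2)$ ($t\in2^\omega$) be nonempty compact sets. There are $g_t\in G$ such that, for every choice of points $x_t\in g_t+K_t$, the group generated by the $x_t$ is meager.
\end{proposition}

\begin{proof}
Put $\varepsilon_1=r/4$. Let $\eta_n$ be given by Lemma \ref{l:escape} for $\varepsilon_n$ and $n$, and put $\delta_n=\eta_n/(4n)$ and $\varepsilon_{n+1}=\min(\varepsilon_n,\delta_n)/2$. Then $\sum_n\varepsilon_n\le r/2$ and $\sum_{i>n}\varepsilon_i\le\delta_n$.

Let $E_1\subseteq E_2\subseteq\cdots$ be nonempty finite sets with dense union $Q$. Choose finite sets $F_{t,n}\subseteq Q$ with $K_t\subseteq F_{t,n}+B(\delta_n)$, and put
\[
\tau_n(t)=(t\rs n,F_{t,1},\dots,F_{t,n}).
\]
For each $n$ there are only countably many such tuples. Enumerate them in order type at most $\omega$.

We define $y(\tau)\in B(\varepsilon_n)$ for $\tau=\tau_n(t)$, by recursion on $n$ and then along this enumeration. The finite set $P(\tau)=\sum_{i<n}y(\tau_i(t))+F_{t,n}$ depends only on $\tau$. Let $Y$ be a compact symmetric set containing $Z_0$, $E_n$, $P(\tau)$, and $y(\sigma)+P(\sigma)$ for all earlier $\sigma$ in the $n$-th enumeration. Take $y(\tau)$ from Lemma \ref{l:escape}, with $Z$ the $(n+1)$-fold sumset of $Y$.

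Set $g_t=\sum_ny(\tau_n(t))$. Any $x_t\in g_t+K_t$ lies in $B(r)$, and within $2\delta_n$ of $y(\tau_n(t))+P(\tau_n(t))$.

Consider $z=\sum_im_ix_{t_i}$, with distinct $t_i$ and nonzero integers $m_i$ ($i\ge1$). If all the $m_i$ are small, then $z\in m_0G$. Otherwise, let $n\ge\sum_i|m_i|$ be so large that the $t_i\rs n$ are distinct. Among the $i$ with $m_i$ non-small, choose the one for which $\tau=\tau_n(t_i)$ comes last. Each term $m_{i'}x_{t_{i'}}$ with a small coefficient is a sum of at most $|m_{i'}|$ elements of $Z_0$. Hence, for $e\in E_n$, the point $z-e$ is within $2n\delta_n$ of $m_iy(\tau)+Z$, where $Z$ is the set used for $\tau$. This gives $\dist(z,E_n)\ge\eta_n/2$.

For each $N$, the points satisfying the last inequality for all $n\ge N$ form a closed set disjoint from $Q$. These nowhere dense sets, together with $m_0G$, cover the generated group.
\end{proof}

\begin{theorem}\label{t:abelian}
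Every non-locally compact abelian Polish group has a Haar null non-meager subgroup, and a meager subgroup that is not Haar null.
\end{theorem}

\begin{proof}
The first is given by Proposition \ref{p:null}. For the second, list the Borel Haar null sets as $B_t$ ($t\in2^\omega$). Choose a witness for $B_t$ with compact support $K_t\subseteq B(r/2)$, and take $g_t$ from Proposition \ref{p:transl}. The witness vanishes on $B_t-g_t$, so there is an $x_t\in(g_t+K_t)\setminus B_t$. The $x_t$ generate a meager subgroup that lies in no $B_t$.
\end{proof}

Next we show that commutativity cannot be dropped. Let $A_5$ be the alternating group. For $E\subseteq\omega$ put $\lambda(E)=\sum_{n\in E}1/(n+1)$, and for $x\in A_5^\omega$ put $\supp x=\{n:x(n)\ne1\}$. Define
\[
G_*=\{x\in A_5^\omega:\lambda(\supp x)<\infty\},\qquad d(x,y)=\lambda(\supp x^{-1}y).
\]
The metric $d$ is invariant and complete, and the finitely supported elements are dense. So $G_*$ is a Polish group. It is not locally compact, since for each $\varepsilon>0$ there are infinitely many disjointly supported $x$ with $\varepsilon/2<d(x,1)<\varepsilon$. If $\lambda(E)<\infty$, then $A_5^E$ is a compact direct factor of $G_*$.

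\begin{theorem}\label{t:indep}
It is independent of $ZFC$ whether $G_*$ has a meager subgroup that is not Haar null. It has one if $\non(\mathcal N)<\non(\mathcal M)$, and it has none after adding $\omega_2$ Cohen reals.
\end{theorem}

\begin{proof}
First assume $\non(\mathcal N)<\non(\mathcal M)$, as in the random model. Take an infinite $E$ with $\lambda(E)<\infty$, and let $\pi:G_*\to L=A_5^E$ be the projection. A non-null subset of $L$ of size $\non(\mathcal N)$ generates a meager non-null subgroup $S_0$ of $L$. Then $\pi^{-1}(S_0)$ is meager in $G_*$.

Suppose that $B\supseteq\pi^{-1}(S_0)$ is a Borel set with a witness $\nu$. Then $\int_L\nu(yB)\,dy=0$. By Fubini's theorem, $\{y\in L:y^{-1}g\in B\}$ is null for some $g\in G_*$. But this set contains $\pi(g)S_0$, a contradiction.

Now add Cohen reals $c_\xi\in\omega^\omega$ ($\xi<\omega_2$). For each $j$, let $(E_{j,e},C_{j,e})_{e\in\omega}$ list the pairs $(E,C)$ such that $E$ is finite, $\lambda(E)\le2^{-j}$, and $C\subseteq A_5^E$ has density at most $2^{-j}$. The Borel set
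\[
B_\xi=\{x\in G_*:x\rs E_{j,c_\xi(j)}\in C_{j,c_\xi(j)}\text{ for infinitely many }j\}
\]
is Haar null. Indeed, by the Borel--Cantelli lemma, the Haar measure of $A_5^E$ with $E=\bigcup_jE_{j,c_\xi(j)}$ is a witness.

Suppose that $S$ is a subgroup which is not Haar null and is covered by a sequence of closed nowhere dense sets. Since $A_5$ is finite, simple and non-abelian, there is a $k$ such that every element of $A_5$ is a product of $k$ conjugates of any given nontrivial element.

For each $\xi$, choose a name with countable support for a point of $S\setminus B_\xi$. Apply (F2) to the supports in the ground model. We obtain distinct indices $\xi_1,\dots,\xi_{2k+2}$ and points $x_i\in S\setminus B_{\xi_i}$ with the following properties. If $M$ is the model generated by all the other Cohen reals, then $x_i\in M[c_{\xi_i}]$, and the nowhere dense sets are coded in $M$. Put
\[
b=x_1x_2^{-1},\qquad y_s=x_{2s+1}x_{2s+2}^{-1},\qquad z=\prod_{s=1}^ky_sby_s^{-1}\in S .
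\]
Work in $M$, regarding $x_i$ as a name for the $i$-th copy of Cohen forcing $\omega^{<\omega}$. There are conditions $p_i$, a number $j_0$ and a closed nowhere dense $F$ such that $(p_1,\dots,p_{2k+2})$ forces $z\in F$, and $p_i$ forces $x_i\rs E_{j,c_{\xi_i}(j)}\notin C_{j,c_{\xi_i}(j)}$ for all $j\ge j_0$.

For $q\le p_i$ and finite $E$, let $T_i(q,E)$ be the set of values of $x_i\rs E$ forced by extensions of $q$. We claim that $T_i(q,E)$ has density greater than $1/2$ whenever $\lambda(E)$ is sufficiently small, depending on $q$.

Otherwise, fix $j>\max(j_0,|q|)$. Sets of small weight $\lambda$ lie far out in $\omega$. So we can find $j$ disjoint finite sets, of total weight at most $2^{-j}$, on each of which the density is at most $1/2$. For their union $E$, the density of $T_i(q,E)$ is at most $2^{-j}$. Extend $q$ so that $c_{\xi_i}(j)$ codes the pair $(E,T_i(q,E))$, and then decide $x_i\rs E$. This contradicts the choice of $p_i$, and proves the claim.

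If two subsets $T,T'$ of a finite group have density greater than $1/2$, then $T(T')^{-1}$ is the whole group. The claim therefore has this consequence.
\begin{enumerate}
\item[$(\dagger)$] For $i\ne i'$, $q\le p_i$ and $q'\le p_{i'}$, there is an $\varepsilon>0$ such that, for each finite $E$ with $\lambda(E)<\varepsilon$, every prescribed value of $(x_ix_{i'}^{-1})\rs E$ is forced by some extension of $(q,q')$.
\end{enumerate}

Let $\varepsilon$ work in $(\dagger)$ for all the pairs $(p_{2s+1},p_{2s+2})$, $1\le s\le k$. Extend $(p_1,p_2)$ to force $\lambda(\supp b\setminus[0,m))<\varepsilon$ for some specific $m$. Let $\varepsilon'$ work in $(\dagger)$ for the extended pair.

As $F$ is nowhere dense, there is a finitely supported $g$ with $\supp g\subseteq[m,\infty)$ and $\lambda(\supp g)<\varepsilon'$, such that $vg\notin F$ for each of the finitely many $v$ supported in $[0,m)$. Choose $\delta>0$ with $\dist(vg,F)>\delta$ for all these $v$.

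By $(\dagger)$, extend the first two conditions to force that $b$ agrees with $g$ on $\supp g$. Extend them further to decide $b\rs[0,m')$ and to force $\lambda(\supp b\setminus[0,m'))<\delta$, for some $m'\ge m$ beyond $\supp g$. The set $E=\supp b\cap[m,m')$ is now decided. It contains $\supp g$, and $\lambda(E)<\varepsilon$.

By the choice of $k$ and by $(\dagger)$, we can extend the remaining conditions to prescribe the $y_s\rs E$ so that $z\rs E=g\rs E$. Since $\supp z\subseteq\supp b$, the resulting condition forces that $z$ agrees with $g$ on $[m,m')$, and that $\lambda(\supp z\setminus[0,m'))<\delta$. Thus $z$ is within $\delta$ of one of the points $vg$. This contradicts $z\in F$.
\end{proof}

\section{Translation invariant Borel hulls}\label{s:hull}

Let $\mathcal I$ be an invariant ideal on a Polish group. A \emph{translation invariant Borel hull} assigns to each $A\in\mathcal I$ a Borel set $\psi(A)\in\mathcal I$ containing $A$, such that $\psi(gA)=g\psi(A)$ for all $g$. In \cite{FRS}, a meager non-null subgroup is used to rule out such an operation for the meager ideal. The following substitute is available in $ZFC$.

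\begin{proposition}\label{p:diag}
Let $G$ be a non-discrete Polish group that is locally compact or abelian, and let $L_t$ ($t\in2^\omega$) be non-open subgroups. Then some meager subgroup of $G$ is contained in no $L_t$.
\end{proposition}

\begin{proof}
If $G$ is abelian and not locally compact, choose $y_t\in B(r/2)\setminus L_t$ and apply Proposition \ref{p:transl} to $K_t=\{0,y_t\}$. At least one point of $g_t+K_t$ lies outside $L_t$, and we take it as $x_t$.

Let $G$ be locally compact. We choose compact symmetric neighborhoods $V_i$ of the identity $e$, forming a base at $e$, with $V_{i+1}^2\subseteq V_i$. We also choose finite symmetric sets $D_i\subseteq V_i$ containing $e$, with $V_i\subseteq D_iV_{i+1}$. Put
\[
Y_i=D_0\cdots D_{i-1}V_{i+1}^2,\qquad Z_i=(Y_i\cup Y_i^{-1})^{i+1}.
\]
As $V_{i+1}$ shrinks, the compact set $Z_i$ decreases to a finite set. So, choosing $V_{i+1}$ before $D_i$, we can arrange that $\mu(Z_i)\le2^{-i}$. Every product $d_0d_1\cdots$ with $d_i\in D_i$ converges, and it lies in $Y_i$ if $d_i=e$.

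For $A\subseteq\omega$, let $C(A)$ be the set of these products with $d_i=e$ for all $i\notin A$. Then
\begin{equation}\label{e:split}
V_0\subseteq C(A)\,C(\omega\setminus A)^{-1}.
\end{equation}
Indeed, start with $v_0\in V_0$. Write $v_i=d_iv_{i+1}$ if $i\in A$, and $v_i=v_{i+1}d_i^{-1}$ otherwise, with $d_i\in D_i$ and $v_{i+1}\in V_{i+1}$. Then pass to the limit.

We use the classical construction of an independent family. Partition $\omega$ into consecutive intervals $I_n$, and label the points of $I_n$ bijectively by the subsets of $2^n$. Let $A_t$ consist, within each $I_n$, of the points whose label contains $t\rs n$. Since $V_0\not\subseteq L_t$, \eqref{e:split} gives a set $A_t'\in\{A_t,\omega\setminus A_t\}$ and a point $x_t\in C(A_t')\setminus L_t$.

Given finitely many $t$, every sufficiently late $I_n$ contains a point $i$ outside all the corresponding sets $A'_t$. The corresponding points $x_t$ then lie in $Y_i$. Hence the group generated by all the $x_t$ is contained in
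\[
\bigcup_N\bigcap_{n\ge N}\bigcup_{i\in I_n}Z_i .
\]
This is a countable union of compact null sets, so it is meager.
\end{proof}

\begin{theorem}\label{t:hull}
Let $G$ be a non-discrete Polish group that is locally compact or abelian. Then the meager ideal of $G$ has no translation invariant Borel hull.
\end{theorem}

\begin{proof}
List the nonempty meager Borel sets as $B_t$ ($t\in2^\omega$), and let $L_t=\{g:gB_t=B_t\}$. No $L_t$ is open, since $B_t$ contains a coset of it. Let $H$ be the meager subgroup given by Proposition \ref{p:diag}. If $\psi$ were a translation invariant Borel hull, then $\psi(H)=B_t$ for some $t$. For $h\in H$ we would have $hB_t=\psi(hH)=B_t$. Thus $H\subseteq L_t$, a contradiction.
\end{proof}

The proof of Theorem \ref{t:abelian} uses that there are only continuum many Borel sets. It does not apply to the variant of Haar null sets with universally measurable hulls. We also do not know the answers to the following.

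\begin{question}
Is it consistent that every non-locally compact Polish group has a meager subgroup that is not Haar null? Does $ZFC$ prove this for the closed subgroups of $S_\infty$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BGJS} T. Bartoszy\'nski, M. Goldstern, H. Judah, S. Shelah, \emph{All meager filters may be null}, Proc. Amer. Math. Soc. 117 (1993), 515--521.

\bibitem{BJ} T. Bartoszy\'nski, H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Burke} M. R. Burke, \emph{A theorem of Friedman on rectangle inclusion and its consequences}, note of March 7, 1991.

\bibitem{Chr} J. P. R. Christensen, \emph{On sets of Haar measure zero in abelian Polish groups}, Israel J. Math. 13 (1972), 255--260.

\bibitem{EV} M. Elekes, Z. Vidny\'anszky, \emph{Haar null sets without $G_\delta$ hulls}, Israel J. Math. 209 (2015), 199--214.

\bibitem{FRS} T. Filipczak, A. Ros\l{}anowski, S. Shelah, \emph{On Borel hull operations}, arXiv:1308.3749.

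\bibitem{Haj} A. Hajnal, \emph{Proof of a conjecture of S. Ruziewicz}, Fund. Math. 50 (1961), 123--128.

\bibitem{Poor} M. Po\'or, \emph{Answer to a question of Ros\l{}anowski and Shelah}, J. Math. Log. 21 (2021), 2150022. Numbering as in arXiv:1610.00614.

\bibitem{RS} A. Ros\l{}anowski, S. Shelah, \emph{Small-large subgroups of the reals}, Math. Slovaca 68 (2018), 473--484.

\bibitem{San} T. Sanders, \emph{Almost homomorphisms between the Boolean cube and groups of prime order}, arXiv:1804.03192.

\bibitem{Sh} S. Shelah, \emph{Covering of the null ideal may have countable cofinality}, Fund. Math. 166 (2000), 109--136.

\bibitem{Sol} S. Solecki, \emph{On Haar null sets}, Fund. Math. 149 (1996), 205--210.

\bibitem{Tal} M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. 67 (1980), 13--43.

\bibitem{TV} T. Tao, V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

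\end{thebibliography}

\end{document}
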